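\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\id}[1]{\mathsf{id}_{#1}}
\newcommand{\just}{\mathsf{j}}
\newcommand{\lev}{\mathsf{lev}}
\newcommand{\Init}{\mathsf{Init}}
\newcommand{\Lev}{\mathsf{Level}}
\newcommand{\First}{\mathsf{First}}
\newcommand{\Live}{\mathsf{Live}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GL}{\mathcal{G}_{\LL}}
\newcommand{\GHL}{\mathcal{G}^{\mathsf{hf}}_{\LL}}
\newcommand{\Rest}{{\upharpoonright}}
\newcommand{\noflow}{\not\rightarrow}
\newcommand{\blocks}{\blacktriangleright}

\title{A Copy-Cat Proof of the No-Flow Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
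The No-Flow Theorem of Abramsky and Jagadeesan uses security levels to say when every strategy with output in a game $B$ must ignore an input from a game $A$. We prove it by inspecting one arrow, the constant map $B \rightarrow (A \multimap B)$, which is either invertible or misses a position. The only strategies whose plays are examined are copy-cats. The published criterion is sufficient for all games but, as we show, not always necessary. Our proof gives the exact criterion for arbitrary games, and this is the published one on all games denoted by types.
\end{abstract}

\section{Introduction}

Type theories for dependency analysis and access control attach security levels to types \cite{ABHR99,Aba06,GP06}. They are justified by \emph{non-interference theorems}, which show that a term cannot depend on an assumption whose level forbids it. Abramsky and Jagadeesan \cite{AJ09} gave these theories a game semantics in which each move has a level, bounded by the level of the move that justifies it. Their central result is the \emph{No-Flow Theorem} \cite[Theorem~4.4]{AJ09}:
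\begin{quote}
Every arrow $A \otimes C \rightarrow B$, for every context $C$, is constant in $A$ if and only if no initial move of $A$ has its level below, or equal to, that of an initial move of $B$.
\end{quote}
For instance, natural numbers at level $\ell$ can influence natural numbers at level $\ell'$ exactly when $\ell \leq \ell'$.

The original proof is already short, and has three ingredients. The first is a lemma about an arbitrary strategy in an arbitrary context: it is constant in $A$ just when it never moves in $A$. The second is the observation that the first move into $A$ is subject to the level constraint. The third is a strategy built by hand to witness a flow. To complete the argument, this witness must also be saturated under the equivalence on plays, since the two-element set given in \cite{AJ09} need not be a strategy when $B$ is an exponential.

We keep the second ingredient and dispense with the other two. After currying, the constant arrows are those that factor through the constant map $k : B \rightarrow (A \multimap B)$. All arrows do so as soon as the identity of $A \multimap B$ does. This removes both the context and the arbitrary strategy, and leaves a comparison between two copy-cats. If there is a flow, the identity is its witness, so nothing has to be constructed or shown to be a strategy. The additional tool we use is currying, which in this model is a re-bracketing of moves.

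\paragraph{The Scope of the Statement}
The theorem is stated in \cite{AJ09} for all games. In that generality its ``only if'' half is false, because an initial move need not be available at the start of play (Example~\ref{counterex}). We therefore prove an exact criterion, with no hypothesis on the games (Theorem~\ref{main}). It yields the published ``if'' half for all games. It also yields the published equivalence whenever initial moves can start a play, as they can in every game denoted by a type (Corollary~\ref{published}).

\paragraph{Related Work}
The model is that of \cite{AJ09}, built on the games of \cite{AJM00}; its authors trace the level constraint to Malacaria and Hankin \cite{MH99}. We know of no other proof of the No-Flow Theorem. Testing a factorization property on the identity is the usual Yoneda argument. Objects $B$ for which the constant map $B \rightarrow B^{A}$ is invertible are the \emph{$A$-null} objects of homotopy theory; see \cite{RSS20}. Sterling and Harper \cite{SH22} define transparent types by a condition of this form and derive non-interference from it in a sheaf model, and Kavvos \cite{Kav19} gives categorical proofs of non-interference in a relational model. What we add is that in games the constant map can simply be inspected, and that doing so settles both halves of the theorem.

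\medskip
Section~2 recalls the model, Section~3 contains the proof and the counterexample, and Section~4 indicates further directions.

\section{The Model}

This section only fixes the setting of the theorem, following \cite[Sections 2 and 3]{AJ09}. Levels are drawn from a join-semilattice $\LL$ with least element $\bot$.

\subsection{The Games}

A game $A$ has a set $M_A$ of moves. Each move belongs to Opponent (O) or Player (P), is a question or an answer, and has a level $\lev_A(m) \in \LL$. A well-founded partial function $\just_A$ sends a move to its \emph{justifier}, which belongs to the other player. Every P-move has a justifier, and every answer is justified by a question. The moves with no justifier are \emph{initial} and form the set $\Init_A$; they are thus O-questions.

A finite sequence of moves is \emph{legal} if it obeys these rules:
\begin{description}
\item[(p1)--(p3)] O moves first, the players alternate, and no move is repeated.
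\item[(p4)] It is a prefix of a well-bracketed string, where an answer closes the bracket opened by its justifier.
\item[(p5)] Each non-initial move in it comes after its justifier.
\item[(p6)] Each non-initial move $m$ in it satisfies $\lev_A(m) \leq \lev_A(\just_A(m))$.
\end{description}
The game also specifies a non-empty prefix-closed set $P_A$ of legal sequences, called \emph{positions} or \emph{plays}, and an equivalence $\approx_A$ on $P_A$. We write $a \in P_A$ when the single move $a$ is a position. By (p5), such a move is initial.

\subsection{Constructions}

The game $I$ has no moves. The tensor $A \otimes B$ has moves $M_A + M_B$, with their original labels, levels and justifiers. The game $A \multimap B$ has moves
\[ (\Init_B \times M_A) + M_B , \]
and we write $a_b$ for the copy of $a \in M_A$ tagged by $b \in \Init_B$. Moves of $B$ keep their structure. The move $a_b$ is $a$ with O and P exchanged, at the same level. Its justifier is $b$ if $a$ is initial, and $(\just_A(a))_b$ otherwise. In particular, $\Init_{A \multimap B} = \Init_B$.

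In both $A \otimes B$ and $A \multimap B$, the positions are the legal sequences $s$ with $s \Rest A \in P_A$ and $s \Rest B \in P_B$, where restriction discards tags. All we need to know about $\approx_{A \multimap B}$ is that it agrees with $\approx_B$ on positions lying wholly in $B$.

\subsection{Categories of Games}

A \emph{strategy} is a non-empty set of even-length positions which is closed under even prefixes and under $\approx$, and is deterministic up to $\approx$. The arrows $X \rightarrow Y$ of $\GL$ are the strategies on $X \multimap Y$. The composite $\sigma ; \tau$ of $\sigma : X \rightarrow Y$ and $\tau : Y \rightarrow Z$ is obtained by taking the sequences that restrict to a play of $\sigma$ and to a play of $\tau$, and hiding their moves in $Y$. The identity $\id{Y}$ is the \emph{copy-cat}, in which P repeats each O-move in the other copy of $Y$, up to $\approx$.

We take as given the standard structure of this category \cite{AJM00,AJ09}. It is symmetric monoidal closed. The tensor of two strategies plays them side by side, and the structural isomorphisms are copy-cats. The unit $I$ is terminal, the unique arrow being $\top_A = \{\varepsilon\} : A \rightarrow I$. Currying is a bijection, natural in $C$,
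\[ \Lambda : \GL(A \otimes C, B) \;\cong\; \GL(C, A \multimap B) , \]
which just re-brackets the moves:
\[ \Init_B \times (M_A + M_C) + M_B \;\cong\; \Init_B \times M_C + (\Init_B \times M_A + M_B) . \]
The history-free strategies form a sub-category $\GHL$, which contains the copy-cats and inherits this structure. Everything below holds in either category.

Call $s \Rest Y$ an \emph{output} of $\sigma : X \rightarrow Y$ when $s \in \sigma$. Two facts can be read off the definitions of copy-cat and composition.
\begin{description}
\item[(c1)] Every position of $Y$ is an output of $\id{Y}$, and every output of $\sigma ; \tau$ is an output of $\tau$.
\item[(c2)] Suppose that $D$ is $B$ with some extra non-initial moves which occur in no position. Such moves take no part in strategies or their composition, so $\id{B}$ can be read both as an arrow $B \rightarrow D$ and as an arrow $D \rightarrow B$. Each composite of the two is $\id{B} ; \id{B} = \id{B} = \id{D}$.
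\end{description}

\section{Non-Interference Results}

\subsection{The No-Flow Theorem}

Fix $A$, and let $w_C : A \otimes C \rightarrow C$ be the weakening map, that is, $\top_A \otimes \id{C}$ followed by $I \otimes C \cong C$. It is natural in $C$.

\begin{definition}[{\cite[Definition~4.2]{AJ09}}]
We write $A \noflow B$ if, for every game $C$, every arrow $A \otimes C \rightarrow B$ has the form $w_C ; g$ for some $g : C \rightarrow B$.
\end{definition}

Our criterion compares the moves that can start $A$ with the initial moves that can occur in $B$:
\[ \begin{array}{lcl}
\First(A) & = & \{ \lev_A(a) \mid a \in M_A, \; a \in P_A \} \\
\Live(B) & = & \{ \lev_B(b) \mid b \in \Init_B, \; sb \in P_B \mbox{ for some } s \} \\
A \blocks B & \equiv & \forall \ell \in \First(A), \, \ell' \in \Live(B) . \; \ell \not\leq \ell' .
\end{array} \]

\begin{theorem}[No-Flow]
\label{main}
For all games $A$ and $B$, in both $\GL$ and $\GHL$:
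\[ A \noflow B \;\; \Longleftrightarrow \;\; A \blocks B . \]
\end{theorem}

\begin{proof}
Put $D = A \multimap B$ and $k = \Lambda(w_B) : B \rightarrow D$. As $\top_A = \{\varepsilon\}$, the strategy $k$ has the same plays as $\id{B}$. By naturality,
\[ \Lambda(w_C ; g) = \Lambda((\id{A} \otimes g) ; w_B) = g ; k . \]
So $A \noflow B$ says that every arrow into $D$ factors through $k$, or equivalently that $\id{D}$ does.

Suppose $A \blocks B$. If a position of $D$ entered $A$, its first move $a_b$ there would have $a \in P_A$. Then $b$ would justify it, so $b$ would occur by (p5), and $\lev_A(a) \leq \lev_B(b)$ by (p6). This is excluded. Hence $P_D = P_B$, and $k$ is invertible by (c2).

Otherwise, take $a \in P_A$ and $sb \in P_B$ with $b$ initial and $\lev_A(a) \leq \lev_B(b)$. Then $s\,b\,a_b \in P_D$, since its restrictions are $a$ and $sb$, and its last move is a fresh P-question, played at a permitted level just after the O-move that justifies it. This position is an output of $\id{D}$ but not of $k$. By (c1), $\id{D}$ does not factor through $k$.
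\end{proof}

\subsection{The Criterion by Initial Moves}

The criterion in \cite{AJ09} takes all initial moves into account:
\[ \begin{array}{lcl}
\Lev(A) & = & \{ \lev_A(m) \mid m \in \Init_A \} \\
A \rhd B & \equiv & \forall \ell \in \Lev(A), \, \ell' \in \Lev(B) . \; \ell \not\leq \ell' .
\end{array} \]
Call a game \emph{prompt} if each of its initial moves is a position.

\begin{corollary}
\label{published}
For all games, $A \rhd B$ implies $A \noflow B$. If $A$ and $B$ are prompt, then $A \noflow B \Longleftrightarrow A \rhd B$.
\end{corollary}

\begin{proof}
Every game $X$ has $\First(X) \subseteq \Live(X) \subseteq \Lev(X)$, with equalities if $X$ is prompt.
\end{proof}

All games denoted by the types of \cite{AJ09} are prompt. This is immediate for $I$, and for the flat games, whose plays are the prefixes of a question followed by an answer. An initial move of $A \otimes B$, $A \mathbin{\&} B$, ${!}A$ or $A \multimap B$ is an initial move of a component (of $B$, in the last case), and it can start the compound game if it can start that component. The level monads $T_\ell$ change neither moves nor positions.

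The second half of the corollary does fail without its hypothesis, even when every move can be played.

\begin{example}
\label{counterex}
Let $N_\ell$ be the flat game of natural numbers with all moves at level $\ell$. Let $Q_{\ell,\ell'}$ have two initial questions $q$, $q'$ with respective answers $x$, $x'$. Put $q, x$ at level $\ell$ and $q', x'$ at level $\ell'$. The positions are the prefixes of $q\,x\,q'x'$, and the equivalence is equality. Choose a level $h \neq \bot$.
\begin{enumerate}
\item Take $A = Q_{h,\bot}$ and $B = N_\bot$. Then $A \rhd B$ fails, since $\bot$ lies in both $\Lev(A)$ and $\Lev(B)$. But $\First(A) = \{h\}$ and $\Live(B) = \{\bot\}$, so $A \noflow B$. The accessible question $q'$ lies behind the inaccessible question $q$. This refutes the unrestricted statement of \cite[Theorem~4.4]{AJ09}.
\item Take $A = N_h$ and $B = Q_{\bot,h}$. Then $\First(B) = \{\bot\}$, and yet $A \noflow B$ fails, since $h \in \Live(B)$. So $\Live(B)$ cannot be replaced by $\First(B)$ in Theorem~\ref{main}.
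\end{enumerate}
\end{example}

\section{Further Directions}

\begin{itemize}
\item The proof uses only currying and copy-cats, so it applies to any symmetric monoidal closed sub-category containing the copy-cats between its objects. This is relevant to categories of \emph{total} strategies: the identity is total, whereas a witness that stops after one move into $A$ is in general not.
\item The first paragraph of the proof reduces no-flow to the existence of a section of $k$ in any symmetric monoidal closed category with terminal unit. It would be interesting to find other game models with levels, for example concurrent ones, in which $k$ is as easy to inspect.
\end{itemize}

\end{document}
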